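# Morphing planar drawings on a polynomial grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any two equivalent planar straight-line drawings on a grid of polynomial size are joined by a planar morph with polynomially many linear steps, all on a grid of polynomial size. In particular, two drawings with resolution $r$ are joined by a morph with resolution $(r/n)^{O(1)}$. The best previous bound, for triangulations, was $(r/n)^{O(n)}$. This answers questions of Angelini et al., Alamdari et al., and Di Battista and Frati.

## 1. Introduction

Da Lozzo, Di Battista, Frati, Grosso and Patrignani [11] list all Schnyder drawings of a triangulation. They close by asking about the much larger set of all planar straight-line drawings in a given grid. We settle a basic question about this set: whether one can move between any two of its members without leaving a grid of polynomial size.

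Two planar drawings are *equivalent* if an orientation-preserving homeomorphism of the plane takes one to the other. A *morph* is a continuous family of planar straight-line drawings. A *linear step* is a morph in which every vertex moves with constant velocity. The *resolution* of a drawing is the least distance between two disjoint objects (vertices or edges), divided by the diameter.

**Previous results.**

- Morphs between equivalent drawings exist, by Cairns [9] and Thomassen [18].
- Alamdari et al. [2] showed that $O(n)$ linear steps suffice, with no bound on the coordinates. They asked for a morph with polynomially many steps and logarithmically many bits per coordinate. Angelini et al. [3] call polynomial area and resolution the main challenge in this subject.
- For triangulations with a common outer triangle, Di Battista and Frati [12] proved that the Floater–Gotsman morph can achieve resolution $(r/n)^{O(n)}$. They showed that its resolution can be exponentially small, and describe polynomial resolution as a main open question.
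- Polynomial grids were known for trees [5], between weighted Schnyder drawings [6], and when edges may bend [7].

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $\Gamma,\Gamma'$ be equivalent planar straight-line drawings of a graph with $n\ge2$ vertices, with vertices in $\{0,\dots,N\}^2$. Put $R=nN$. Then there are an integer $D\le R^C$ and a morph from $\Gamma$ to $\Gamma'$ such that:*

1. *the morph has at most $R^C$ linear steps, each moving one vertex to an adjacent point of $\frac1D\mathbb Z^2$;*
2. *at all times, the coordinates are at most $R^C$ in absolute value and the resolution is at least $R^{-C}$.*

*The morph can be computed in time $R^{O(1)}$. If the drawings are triangulations with the same outer triangle, this triangle stays fixed.*

For $N=n^{O(1)}$ this gives $n^{O(1)}$ steps and $O(\log n)$ bits per coordinate, as asked in [2].

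**Corollary 2.** *Any two equivalent planar straight-line drawings with $n$ vertices and resolution at least $r$ are joined by a morph with resolution at least $(r/n)^{O(1)}$.*

We do not optimize $C$. It remains open whether $O(n)$ steps suffice on a polynomial grid, and whether an $O(n)\times O(n)$ grid suffices when $N=O(n)$ [7].

**Idea of the proof.** Like Cairns, we contract edges of the input drawing one at a time. The usual induction undoes each contraction at a smaller scale than the last, and so loses precision $n$ times.

We instead treat all vertices contracted to one point as a *cluster* and redraw the cluster from scratch, at a single small scale. The cluster positions are always points of the input drawing, so no loss accumulates. The work is to show that consecutive drawings of this kind are joined by good morphs. When three clusters remain, we can pass to a Schnyder drawing.

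Several ingredients come from earlier work. Morphing along Schnyder flips is due to Barrera-Cruz, Haxell and Lubiw [6]. Redrawing with one coordinate fixed appears in [2, 16]. The picture of clusters joined by strips is familiar from weak embeddings [1].

## 2. Conventions and tools

### Polynomial bookkeeping

In Sections 2–5 all graphs have $O(n)$ vertices, and the following conventions apply.

- All coordinates are bounded by $R^{O(1)}$.
- Every strict inequality in a definition holds with margin $R^{-O(1)}$.
- A *path* of drawings is an $R^{O(1)}$-Lipschitz family indexed by $[0,1]$, along which these bounds hold uniformly. Its ends are said to be *joined*.
- *Small* and *large* mean $R^{-c}$ and $R^{c}$, where the constant $c$ is large in terms of the constants already chosen.

Thus each lemma asserts that the exponents in its conclusion depend only on those in its hypotheses. Concatenating $R^{O(1)}$ paths with common exponents gives a path.

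A *block* is a single edge or a 2-connected simple plane graph whose inner faces are triangles. It is a *triangulation* if its outer face is a triangle too.

From now on, a *drawing* of a block is a placement of its vertices in which every inner face has positive signed area. For a single edge we require distinct ends. Three elementary facts will be used freely.

- A drawing of a triangulation is planar, since by winding numbers its faces cover the outer triangle exactly once. Disjoint objects are at distance at least the least altitude of a face, which is $R^{-O(1)}$.
- With the $x$-coordinates fixed, signed areas are linear in the $y$-coordinates.
- A drawing is joined to its small perturbations. It is also joined, through affine images, to its orientation-preserving affine images.

We use Floater's form of Tutte's theorem [15].

> **(F)** Place the boundary of a 2-connected block on the corners of a strictly convex polygon, in order. Require each inner vertex to be a prescribed convex combination of its neighbours, with positive weights. This linear system has a unique solution, and the solution is planar.

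Here no margin is claimed.

### Schnyder labelings

Let $T$ be a triangulation with outer vertices $a_1,a_2,a_3$ in counterclockwise (ccw) order. A *labeling* assigns $1$, $2$ or $3$ to each angle of each inner face, subject to two rules.

- Each inner face has labels $1,2,3$ in ccw order.
- All angles at $a_i$ have label $i$. Around each inner vertex, the labels form nonempty runs of 1s, 2s and 3s in ccw order.

Labelings are equivalent to Schnyder woods. Indices are taken mod 3. We use three known facts.

> **(S1)** [17] A labeling gives, for each vertex $v$, a partition of the inner faces into *regions* $F_1(v),F_2(v),F_3(v)$. For $v=a_i$ the $i$-th region contains all inner faces. If $v$ has label $i$ in a face $f$, then $f\in F_i(v)$, and $F_i(v)\supseteq F_i(v')$ for the other vertices $v'$ of $f$.
>
> **(S2)** [13, 17] The vertices other than $a_1,a_2$ can be deleted one at a time, each time choosing any vertex of the current outer cycle that meets no chord. For every chord, such a vertex exists strictly between its ends, on the side away from the edge $a_1a_2$. Giving label 3 in each face to the vertex deleted first defines a labeling.
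>
> **(S3)** [6, 8, 14] Any two labelings are connected by $O(n^2)$ *flips*. A flip takes a suitable triangle $\Delta$, facial or separating, with three inner vertices. It shifts all labels inside $\Delta$ by the same amount $\pm1$ and keeps all other labels. For a vertex in or on $\Delta$, the partition of the faces inside $\Delta$ into regions changes only by this shift of indices.

Fix the reference triangle $p_1=(0,0)$, $p_2=(1,-1)$, $p_3=(1,1)$. Its barycentric coordinates are
$$h_1=1-x,\qquad h_2=(x-y)/2,\qquad h_3=(x+y)/2 .$$
A placement *respects* a labeling $L$ on a face if, for each $i$, the vertex labelled $i$ has strictly larger $h_i$ than the other two.

This is a convex condition. If it holds with margin $\gamma$, each vertex of the face is at distance $\Omega(\gamma)$ from the opposite side, so the area is $\Omega(\gamma^2)$. By convexity, the face has the orientation of $p_1p_2p_3$, which is positive.

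For a probability measure $\mu$ on the inner faces, place each vertex $v$ at $\sum_i\mu(F_i(v))\,p_i$. By (S1), this placement respects $L$ on each face $f$ with margin $\mu(f)$. The uniform measure gives the *Schnyder drawing* of $L$.

**Lemma 3** (cf. [6]). *Any two Schnyder drawings of $T$ are joined by a path that respects the labels on all faces incident to an outer vertex.*

The labels on these faces are the same in every labeling.

*Proof.* It suffices to treat one flip, from $L$ to $L'$ at $\Delta$. Let $\mu$ be uniform on all inner faces and $\mu_\Delta$ uniform on those inside $\Delta$. For both labelings, change the measure linearly from $\mu$ to $(1-\eta)\mu_\Delta+\eta\mu$, with $\eta$ small. Then interpolate linearly between the two drawings.

Faces outside $\Delta$ respect their common labels throughout. Let $\sigma$ be the placement given by $L$ and $\mu_\Delta$. In $\sigma$, the faces inside $\Delta$ have area $\Omega(n^{-2})$. By (S3), on these faces the interpolation equals
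$$((1-\tau)\,\mathrm{id}+\tau\rho)\circ\sigma+O(\eta),$$
where the affine map $\rho$ permutes $p_1,p_2,p_3$ cyclically. The map $(1-\tau)\,\mathrm{id}+\tau\rho$ has determinant at least $1/4$, so these faces stay positive. ∎

## 3. Standard drawings of a block

A drawing of a block is *convex* if any three boundary vertices, in ccw order, span positive area. Write $c\approx c'$ if $c$ and $c'$ are joined through convex drawings. In this section we single out one class of convex drawings and show that it adapts to any surroundings.

Let $s$ be a boundary vertex and $e$ a boundary edge of a 2-connected block $B$. A drawing is *$(s,e)$-monotone* if $x$ strictly increases along the two paths leaving $s$ in the boundary minus $e$. A *convexification* of a drawing is a convex drawing with the same $x$-coordinates.

**Lemma 4.** *Every $(s,e)$-monotone drawing has a convexification. If two drawings are joined through $(s,e)$-monotone drawings, then any convexifications $c,c'$ of them satisfy $c\approx c'$.*

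*Proof.* Let $(x,y)$ be the drawing, with $x(s)=0$ and all $x\le X$. Put $g(x)=x(2X-x)$. Move the boundary vertices vertically, placing the ccw path from $s$ on the graph of $-g$ and the other path on the graph of $g$. This gives a strictly convex polygon, with margin.

In $(x,y)$, every inner vertex is a positive convex combination of its neighbours. Apply (F) with these weights and the new boundary. By uniqueness the $x$-coordinates do not change, so we obtain a bounded placement $(x,y')$ with nonnegative face areas. Then $(x,y'+\eta y)$ has face areas at least $\eta$ times the original ones. For small $\eta$ its boundary is still convex.

Two convex drawings with the same $x$ are joined by linear interpolation, through convex drawings. Finally, let $(x_\tau,y_\tau)$ be a monotone path, and let $(x_\tau,y^*)$ be the convexification just constructed. Then $(x_{\tau'},y^*)$ is also convex when $|\tau-\tau'|$ is small. Subdividing $[0,1]$ into polynomially many intervals proves the second claim. ∎

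Let $s\ne t$ be boundary vertices of a block $B$. The *lower arc* is the ccw boundary path from $s$ to $t$, and the *upper arc* is the other one. For a single edge, both arcs are that edge.

Form a triangulation $T(B,s,t)$ with $a_1=s$ as follows. Add $a_2$ adjacent to the lower arc, add $a_3$ adjacent to the upper arc, and add the edge $a_2a_3$.

An *$(s,t)$-lens* is a drawing of $B$ such that:

- it respects some labeling of $T(B,s,t)$ on the inner faces of $B$;
- $x$ strictly increases from $s$ to $t$ along both arcs.

The labels of the faces at $a_2$ and $a_3$ are forced. If a placement respects them, then from $s$ to $t$,
$$x\text{ and }h_3\text{ increase on the lower arc},\qquad x\text{ and }h_2\text{ increase on the upper arc}.\tag{1}$$
In particular, a Schnyder drawing of $T(B,s,t)$ restricts to a lens.

**Lemma 5.** *Let $B$ be 2-connected. All convexifications of all lenses of $B$, over all pairs $(s,t)$, are equivalent under $\approx$.*

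*Proof.* We use Lemma 4 in each of three steps.

*Fixed $s$ and $t$.* The lenses for one labeling form a convex set. By Lemma 3 and (1), lenses for different labelings are joined through monotone drawings.

*Moving $t$.* Let $t'\ne s$ precede $t$ on the lower arc. Apply (S2) to $T(B,s,t)$ in the following order. Delete $a_3$. While $t$ meets a chord, delete a vertex between the ends of that chord. Then delete $t$, and continue arbitrarily.

The vertex $t'$ is adjacent to $a_2$ and not to $a_3$, so it lies outside the parts cut off by these chords. Hence no neighbour of $t'$ is deleted before $t$. Both faces on $tt'$ therefore have label 3 at $t$. The one inside $B$ has label 2 at $t'$.

Replace the faces $(t',a_2,t)$ and $(t,a_2,a_3)$ by $(t,t',a_3)$ and $(t',a_2,a_3)$, each labelled $1,2,3$ in the order written. At $t$ this removes one of two consecutive 3s. At $t'$ it adds a 2 next to a 2. So we obtain a labeling of $T(B,s,t')$ with the same labels inside $B$. The linear interpolation between lenses for these two labelings consists of $(s,tt')$-monotone drawings.

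Thus the class does not depend on $t$ when $s$ is fixed.

*Moving $s$.* Let $t$ be the ccw successor of $s$. Take a Schnyder drawing $\sigma$ of the triangulation $B+a_3$, with outer vertices $s,t,a_3$. Its labeling extends to $T(B,s,t)$, so $\sigma$ restricts to an $(s,t)$-lens, with $x$-coordinate $h_2+h_3$. Symmetrically, shifting all labels by $-1$ gives a $(t,s)$-lens with $x$-coordinate $1-h_2$. Here $h_2,h_3$ are evaluated in $\sigma$.

The drawings $(h_2+\tau h_3,\ h_3)$ of $B$, for $0\le\tau\le1$, are monotone: both $h_2$ and $h_2+h_3$ increase along the upper arc and along the edge $st$. A convexification at $\tau=1$ is a convexification of the $(s,t)$-lens. A convexification at $\tau=0$ becomes one of the $(t,s)$-lens after a half-turn. So consecutive boundary vertices $s$ give the same class. ∎

Call a convex drawing *standard* if it belongs to the class in Lemma 5. Every drawing of a single edge is also called standard. Standardness is preserved by small perturbations and by orientation-preserving affine maps.

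### Fitting prescribed directions

The *darts* of a block are its boundary edges, directed ccw. A single edge has two darts. Write $\vec e$ for the vector of the dart $e$ in a drawing.

A *direction system* assigns a nonzero vector $d_e$ to each dart. Along the boundary, the directions must turn weakly ccw, by $2\pi$ in total, and at least two of them must differ. A drawing *fits* the system if
$$\det(d_e,\vec e\,)>0\quad\text{for every dart } e .$$
In words, $d_e$ points to the outer side of $e$.

Suppose that no $d_e$ is horizontal, that some point down, and that some point up. This can always be arranged by rotating the coordinates, with margin since there are $O(n)$ darts. The darts whose $d_e$ points down form an arc from a vertex $s$ to a vertex $t$. Call a drawing *aligned* if $x$ strictly increases from $s$ to $t$ along both arcs.

Under the map $(x,y)\mapsto(x,\tau y)$, each $\det(d_e,\vec e\,)$ is affine in $\tau$. For an aligned drawing it is positive at $\tau=0$. This gives the following fact.

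> **(Squashing)** If $(x,y)$ is aligned and $\eta$ is small, then $(x,\eta y)$ fits. If $(x,y)$ also fits, then $(x,\tau y)$ fits for all $\tau\in[\eta,1]$.

**Lemma 6.** *Every direction system is fitted by a standard drawing. Any two standard drawings that fit it are joined through drawings that fit it.*

*Proof.* For a single edge, the fitting vectors form a nonempty convex cone. So let $B$ be 2-connected, and choose coordinates as above.

Given a convex drawing, put the origin at the mean of its boundary vertices. Write the line of the dart $e$ as $\langle\nu_e,z\rangle=1$. The points $\nu_e$ are, in ccw order, the corners of the polar polygon $Q$. The sides of $Q$ correspond to the boundary vertices of $B$. The drawing fits exactly when $\langle\nu_e,d_e\rangle>0$ for all $e$. It is aligned exactly when $\nu_e$ and $d_e$ have $y$-components of the same sign for all $e$.

Let $\Phi(\nu)=A(\nu-m)$, with $\det A>0$ and $m$ in the interior of $Q$. The projective map
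$$z\mapsto A^{-\mathsf T}z\,/\,(1-\langle m,z\rangle)$$
takes the drawing to a convex drawing with polar polygon $\Phi(Q)$. We use such maps twice.

*Step 1: a convex drawing that fits is joined to an aligned one, through convex drawings that fit.*

Choose arguments $\theta_e$ of the $d_e$ that are nondecreasing along the boundary. Choose arguments $\omega_e$ of the $\nu_e$ with $|\omega_e-\theta_e|<\pi/2$.

Each difference of consecutive $\omega_e$ exceeds $-\pi$. It is congruent mod $2\pi$ to an exterior angle of the boundary, which lies in $(0,\pi)$, so it is at least that angle. The differences and the exterior angles both sum to $2\pi$. Hence they are equal.

Let $e,e'$ be the darts before and after $t$, normalized so that $\theta_e<0<\theta_{e'}$. Then
$$\omega_e<\pi/2,\qquad \omega_{e'}>-\pi/2,\qquad 0<\omega_{e'}-\omega_e<\pi .$$
So one of $\nu_e,\nu_{e'}$ has positive $x$-component. The side of $Q$ corresponding to $t$ therefore has an interior point $n_t$ with $x>0$. Likewise the side for $s$ has an interior point $n_s$ with $x<0$.

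Let $y=g(x)$ be the line through $n_s$ and $n_t$. For $\lambda\ge0$ put
$$\Phi_\lambda(x,y)=\bigl(x,\ y+\lambda(y-g(x))\bigr).$$
The point $\Phi_\lambda^{-1}(0)$ lies between $0$ and $(0,g(0))$, hence in the interior of $Q$. At $\nu_e$, the sign of $y-g(x)$ is that of the $y$-component of $d_e$. So every $\langle\Phi_\lambda(\nu_e),d_e\rangle$ increases with $\lambda$, and for large $\lambda$ the drawing is aligned.

*Step 2: aligning a whole path.*

For any convex drawing, choose interior points $n_s,n_t$ of the two sides of $Q$ above, and a point $m$ strictly between them. Let $\Phi$ be the rigid motion that sends $m$ to the origin and $n_t$ to the positive $x$-axis. The resulting drawing is aligned, and it is $\approx$ to the original. Applying this to a standard drawing and squashing proves the first claim of the lemma.

Choosing midpoints for $n_s,n_t,m$ turns any path of convex drawings into a path of aligned convex drawings. For a drawing that is already aligned, some choice makes $\Phi$ the identity, and this choice can be moved continuously to the midpoints. Hence two aligned drawings with $c\approx c'$ are joined through aligned drawings.

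To prove the second claim, apply Step 1 to both drawings. Join the results by an aligned path. Squash both ends, and follow the squashed path. ∎

## 4. Clusterings and hybrid drawings

Let $G$ be a triangulation. A *clustering* $\varphi$ is a partition of its vertices into *clusters* such that:

- the three outer vertices lie in different clusters;
- each cluster and its complement induce connected subgraphs;
- the edges between any two adjacent clusters are dual to a path, called their *river*.

Contracting the clusters and merging parallel edges gives a triangulation $M$, the *quotient*. Its faces correspond to the faces of $G$ that meet three clusters. To see this, note that in the dual graph each cluster is surrounded by a cycle of rivers. So the rivers form a subdivision of a connected cubic plane graph, whose dual is $M$.

We identify clusters with vertices of $M$, and write $\varphi(z)$ for the cluster of $z$.

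The complement of a cluster $A$ lies in the outer face of $G[A]$. Hence the bridges and maximal 2-connected subgraphs of $G[A]$ are blocks in our sense. We call them the *blocks of $\varphi$*.

The face to the right of a dart of a block has its third vertex in another cluster. We say that the dart, and its block, *face* that cluster. Along the boundary walk of $G[A]$, the darts facing a given neighbour form a subwalk, possibly a single vertex. This is a *bank* of the corresponding river. The banks occur in the cyclic order of the neighbours of $A$ in $M$.

A clustering is *reduced* if every block faces at least two clusters. In a reduced clustering **every bank is a simple path**, because a closed subwalk of the boundary walk contains all darts of some block.

Let $\varphi$ be reduced and let $q$ be a drawing of $M$. To a dart in cluster $A$ facing cluster $A'$, assign $d_e=q(A')-q(A)$. This is a direction system on each block. A drawing of the block that fits it is said to *fit $q$*.

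Let $\varepsilon(q)$ be the least inner face area of $q$, divided by ten times its diameter. Moving the vertices of $q$ by at most $\varepsilon(q)$ preserves at least half of each face area.

A *hybrid over $(\varphi,q)$* is a drawing $q\circ\varphi+u$ of $G$ such that:

- $|u(z)|\le\varepsilon(q)$ for every vertex $z$;
- $u$ restricts on each block to a standard drawing that fits $q$.

**Lemma 7.** *Let $\varphi$ be reduced.*

*(a) If $u$ restricts on each block to a drawing that fits $q$, then $q\circ\varphi+\eta u$ is a drawing of $G$ for small $\eta$. Consequently hybrids exist, with exponents depending only on those of $q$.*

*(b) If $q$ and $q'$ are joined, then every hybrid over $(\varphi,q)$ is joined to every hybrid over $(\varphi,q')$.*

*Proof.* (a) Consider an inner face in $q\circ\varphi+\tau u$.

- If it meets three clusters, it is a perturbation of a face of $q$.
- If it lies in one cluster, its area is $\tau^2$ times its area in $u$.
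- If it meets two clusters, it lies to the right of a dart $e$. Its area is $\tau(\alpha+\tau\beta)$, where $\alpha=\frac12\det(d_e,\vec e\,)>0$ and $\beta$ is bounded.

All of these are positive for small $\tau$.

The blocks of a cluster form a tree. So arbitrary drawings of the blocks can be translated to agree at the cut vertices, and one vertex of each cluster can be placed freely. Lemma 6 now gives a hybrid.

(b) First let $q=q'$. If $q\circ\varphi+u$ is a hybrid, then $q\circ\varphi+\tau u$ is a drawing for all $\tau\in[\eta,1]$. For faces meeting three clusters this follows from $|u|\le\varepsilon(q)$. For faces meeting two, it follows from $\alpha>0$ and $\alpha+\beta>0$.

Given two hybrids with displacements $u_0,u_1$, apply Lemma 6 to every block. This gives a path $u_\tau$ that fits $q$ throughout. Shrink both hybrids as above, and follow $q\circ\varphi+\eta u_\tau$.

For a path $q_\tau$, construct at each time a hybrid with $|u|\le\varepsilon(q_\tau)/2$. It is also a hybrid over $q_{\tau'}$ when $|\tau-\tau'|$ is small. Subdivide $[0,1]$ and apply the first case polynomially many times. ∎

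In view of (b), write $(\varphi,q)\sim(\varphi',q')$ if a hybrid over the first pair is joined to a hybrid over the second.

## 5. Changing the clustering

### Three clusters

**Lemma 8.** *A hybrid over a reduced clustering with three clusters is joined to a Schnyder drawing of $G$.*

*Proof.* Let $A_i$ be the cluster of $a_i$. By Lemma 7 we may assume $q(A_i)=p_i$. Let $z_1z_2z_3$ be the inner face with $z_i\in A_i$.

The boundary walk of $G[A_i]$ consists of two simple banks between $a_i$ and $z_i$. So its blocks form a chain from $a_i$ to $z_i$. Each block $B$ of this chain has an end $s$ towards $a_i$ and an end $t$ towards $z_i$. Its lower arc faces $A_{i+1}$ and its upper arc faces $A_{i-1}$.

Choose a labeling of each $T(B,s,t)$, shifted so that $s$ has label $i$. Every inner face of $G$ other than $z_1z_2z_3$ lies inside a block or to the right of exactly one dart. Copy its labels from the corresponding face of $T(B,s,t)$. In $z_1z_2z_3$, give $z_i$ label $i$.

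We check the vertex rule in $A_1$; the other clusters are symmetric. All angles at $a_1$ have label 1. Any other $z\in A_1$ lies in exactly one block $B$ with $z\ne s$. The angles at $z$ in $G$ are those in $T(B,s,t)$, with two changes:

- an edge from $z$ to $a_2$ or $a_3$ may be replaced by a fan of faces in which $z$ is the only vertex of $A_1$;
- if $z=t$, its angle in $(t,a_2,a_3)$ is replaced by angles copied from the next block, or by its angle in $z_1z_2z_3$.

All new angles have label 1. They are inserted next to, or in place of, an angle labelled 1. So we have a labeling of $G$. Let $\sigma$ be its Schnyder drawing.

In every face that meets $A_i$, the vertex labelled $i$ lies in $A_i$. Thus $W=q\circ\varphi$ satisfies the inequalities of the labeling weakly. It follows that $W+\tau(\sigma-W)$, for $\tau\in[\eta,1]$, is a path of drawings.

On a block in $A_1$, the drawing $\sigma$ is a lens. By (1), it is aligned and fits the directions $p_2-p_1=(1,-1)$ and $p_3-p_1=(1,1)$. Squash it, and interpolate linearly to a squashed convexification. This path fits $q$ and ends in a standard drawing. The same holds in $A_2$ and $A_3$, by the affine symmetry of the reference triangle. Lemma 7(a) turns these paths into a path from $W+\eta(\sigma-W)$ to a hybrid. ∎

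### Merging two clusters

Call an edge $vw$ of $M$ *contractible in $q$* if $v$ is an inner vertex and the diagonals from $w$ triangulate the polygon formed by the neighbours of $v$. Then $v$ and $w$ have exactly two common neighbours. Moving $v$ to $q(w)$ gives a drawing $q^*$ of $M/vw$.

**Lemma 9.** *Let $\varphi$ be reduced, let $q$ have coordinates in $\frac13\mathbb Z$, and let $vw$ be contractible in $q$. Suppose that no block faces only $v$ and $w$. Then merging $v$ and $w$ gives a reduced clustering $\varphi^*$ with quotient $M/vw$, and $(\varphi,q)\sim(\varphi^*,q^*)$.*

*Proof.* Rotate the plane so that $\delta=q(v)-q(w)$ points straight up. Let $a$ and $b$ be the common neighbours of $v$ and $w$, with $a$ on the left and $b$ on the right. By the assumption on coordinates, every difference of $x$-coordinates in $q$ is zero or has margin.

The rivers $av$ and $aw$ concatenate, as do $bv$ and $bw$. Also $M-v-w$ is connected. So $\varphi^*$ is a clustering.

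Picture the river $vw$ running from left to right. Its upper bank lies in $v$ and consists of the lower arcs of a chain of blocks. Its lower bank lies in $w$ and consists of the upper arcs of another chain. These two chains and the river edges form one block $B^*$ of $\varphi^*$. All other blocks are unchanged. The leftmost and rightmost river edges face $a$ and $b$. Together with the hypothesis, this shows that $\varphi^*$ is reduced.

We construct a standard drawing of $B^*$ in which the old blocks are standard too. If the river has a single edge, then $B^*$ is that edge. In that case we draw it as a large multiple of $\delta$ and go to Step 3.

*Step 1: a lens of $B^*$ that restricts to lenses.*

Let $ss'$ be the leftmost river edge, named so that $s$ meets no other river edge. For this step, by symmetry, suppose that $s$ is on the upper bank. Let $tt'$ be the rightmost river edge, with $t$ on the upper bank.

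For each block $B$ of the two chains, with left end $s_B$ and right end $t_B$, choose a labeling of $T(B,s_B,t_B)$. Copy its labels to the faces of $T(B^*,s,t)$ that lie inside $B$ or to the right of a dart of $B$. Three faces remain:
$$(s,a_2,s'),\qquad (t',a_2,t),\qquad (t,a_2,a_3).$$
Label each $1,2,3$ in the order written.

The vertex rule needs checking only on the banks.

- At $s$, all labels are 1.
- At $s'$, there is a nonempty run of 1s, then a nonempty run of 2s in river faces, then a single 3.
- At any other upper-bank vertex, compare with its labels in $T(B,s_B,t_B)$, where $B$ contains the bank edge to its left. The edge to $a_2$ there separates a 3 from a 1, and only 3s are inserted in its place. If the vertex is $t_B$, its single 1 is replaced by a nonempty run of 1s.
- The other lower-bank vertices are symmetric, with 2s inserted.

So this is a labeling. Its Schnyder drawing restricts to a lens of $B^*$ and, by (1), to a lens of each old block. We keep its $x$-coordinates from now on.

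*Step 2: the $y$-coordinates.*

Consider the darts on the upper arcs of the upper chain. Their directions in $q$ and in $q^*$ have the same $x$-components, because $v$ moves vertically. By the cyclic order around $v$, these components are first negative, then zero, then positive, from left to right. Some of these ranges may be empty. A direction with zero $x$-component points up.

Convexify each old block; the result is standard. Apply a shear $y\mapsto y+m_Bx$ to each block $B$ of the upper chain, and translate the blocks vertically to agree at cut vertices.

Each upper arc is concave. We can therefore choose the $m_B$ so that the slopes strictly decrease along the top of the whole chain and change sign at any prescribed vertex. Make the slope positive wherever $d_e$ has negative $x$-component, and negative wherever it has positive $x$-component. Then multiply the $y$-coordinates by a large factor.

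A top dart of slope $m$ has direction $(-1,-m)$, and $\det(d,(-1,-m))=d_y-md_x$. So all top darts now fit $q^*$. Treat the lower chain symmetrically.

Finally, translate the upper chain by $K\delta$. For all sufficiently large $K$:

- the river faces are positive, since $x$ increases along both banks;
- the two end edges are steep, so they fit the directions to $a$ and $b$;
- the boundary of $B^*$ is convex.

This drawing of $B^*$ fits $q^*$. It is a convexification of the lens from Step 1, so it is standard.

*Step 3: a common hybrid.*

Give all other blocks standard drawings that fit $q^*$. Assembling the blocks gives a displacement $u+K\chi\delta$, where $\chi$ is the indicator function of cluster $v$ and $u$ does not depend on $K$. Fix a large $K\ge\max|u|/\varepsilon(q)$, and then a small $\eta$.

Let $q_\tau$ be $q$ with $v$ moved to $q(w)+\tau\delta$. Face areas are affine in $\tau$ and nonnegative at $\tau=0$. Hence $\varepsilon(q_\tau)\ge\tau\varepsilon(q)$, and $q_{\eta K}$ is joined to $q_1=q$. Consider the placement
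$$q^*\circ\varphi^*+\eta(u+K\chi\delta)\;=\;q_{\eta K}\circ\varphi+\eta u .$$
By Lemma 7(a), the left side is a hybrid over $(\varphi^*,q^*)$.

The right side shows that it is also a hybrid over $(\varphi,q_{\eta K})$. Indeed, $\eta|u|\le\varepsilon(q_{\eta K})$, and all old blocks are standard. The darts on the banks of $vw$ fit the vertical directions. Every other direction is a small perturbation of its value in $q^*$. Lemma 7(b) finishes the proof. ∎

### Removing the obstruction to a merge

Let $f=v_1v_2v_3$ be an inner face of $M$. An *$f$-spike* is a block in one of these three clusters that faces only the other two. Spikes are the obstruction in Lemma 9. The next lemma moves them all into one cluster.

**Lemma 10.** *Let $\varphi$ be reduced with at least four clusters, and let $q$ have integer coordinates. There is a reduced clustering $\tilde\varphi$ with the same quotient such that $(\varphi,q)\sim(\tilde\varphi,q)$ and neither $v_2$ nor $v_3$ contains an $f$-spike. It is obtained by moving some vertices from $v_2$ and $v_3$ to $v_1$. The moved vertices have no neighbours outside these three clusters.*

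*Proof.* Let $A_i$ be the vertex set of cluster $v_i$. Let $z_1z_2z_3$, with $z_i\in A_i$, be the face of $G$ corresponding to $f$.

Two banks in $A_i$ start at $z_i$ and face the other two clusters of $f$. Let $c_i$ be their last common vertex. Their initial parts up to $c_i$ form a closed subwalk of the boundary walk. This subwalk surrounds a chain of blocks, attached to the rest of $G[A_i]$ only at $c_i$. These blocks are exactly the $f$-spikes in $A_i$, because both ends of any spike lie on both banks.

Let $S_i$ be the vertex set of this chain without $c_i$, and let $S=S_1\cup S_2\cup S_3$. The set $S$ contains no outer vertex and has no neighbours outside $A_1\cup A_2\cup A_3$. We may assume $S\ne\emptyset$.

*Two auxiliary clusterings.* Obtain $\varphi'$ from $\varphi$ by making each vertex of $S$ a cluster of its own. Along the old river between $A_i$ and $A_j$, the edges at a given vertex are consecutive, and the edges meeting $S_i$ form an initial segment. So each new river is an interval of an old river or a single edge. The connectivity conditions also hold. Thus $\varphi'$ is a clustering.

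The blocks of $\varphi'$ are the blocks of $\varphi$ that are not $f$-spikes, and $\varphi'$ is reduced. Its quotient $M'$ is $M$ with the face $f$ filled by a triangulation $T_f$, whose set of inner vertices is $S$.

The inner vertices of a triangulation induce a connected graph. So we obtain another clustering $\varphi^+$ from $\varphi'$ by merging all of $S$. Its quotient is $M$ with a new vertex of degree three in $f$. Let $q^+$ extend $q$ by placing that vertex at the centroid of $f$.

The clustering $\varphi^+$ is reduced. A block in $S$ cannot face only $v_i$, because the edges opposite $v_i$ in the inner faces of $T_f$ form a path. Every block in $A_i\setminus S_i$ faces a cluster outside $f$, and it still faces a second cluster. The blocks of other clusters are unaffected.

By the same observation, no block faces only $S$ and $v_1$. Lemma 9 merges $S$ into $v_1$ and gives a clustering $\tilde\varphi$ of the required form, with $(\varphi^+,q^+)\sim(\tilde\varphi,q)$. It remains to prove $(\varphi,q)\sim(\varphi^+,q^+)$.

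*Hybrids with two scales.* Write $\varphi=\psi\circ\varphi'$, where $\psi$ is the clustering of $M'$ with clusters $\{v_i\}\cup S_i$ and singletons. The blocks of $\psi$ are the $f$-spikes. So the blocks of $\varphi$ are exactly those of $\psi$ together with those of $\varphi'$.

Give all these blocks standard drawings that fit $q$. Assemble the blocks of $\psi$ into a displacement $u_1$ of $M'$ that vanishes on the vertices of $M$. Assemble those of $\varphi'$ into a displacement $u_2$ of $G$.

For small $\eta$, the drawing $q'=q\circ\psi+\eta u_1$ is a hybrid of $M'$, and the blocks of $\varphi'$ fit $q'$ as well as $q$. For a still smaller $\eta'$, the drawing
$$q'\circ\varphi'+\eta'u_2$$
is a hybrid over $(\varphi',q')$. It is also a hybrid over $(\varphi,q)$, because the spikes are only slightly perturbed relative to their size. Hence $(\varphi,q)\sim(\varphi',q')$.

The same argument applies to $\varphi^+$, using the clustering of $M'$ that merges $S$. It gives a drawing $q''$ of $M'$ with $(\varphi^+,q^+)\sim(\varphi',q'')$.

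*Joining $q'$ and $q''$.* Both drawings agree with $q$ on the vertices of $M$. On $T_f$, the drawing $q'$ is a hybrid with three clusters. The drawing $q''$ is a hybrid with clusters $\{v_1\},\{v_2\},\{v_3\},S$, and Lemma 9 joins it to one with three clusters. By Lemmas 8 and 3, these two drawings of $T_f$ are joined.

At each time of this path, apply the affine map that returns $v_1,v_2,v_3$ to their positions in $q$. This gives a path from $q'$ to $q''$. Lemma 7(b) gives $(\varphi',q')\sim(\varphi',q'')$. ∎

## 6. Proof of Theorem 1

### Triangulations

Start with the clustering $\varphi_n$ into singletons and $q_n=\Gamma$. Then $\Gamma$ itself is a hybrid. Suppose that $\varphi_k$ is reduced with $k\ge4$ clusters, and that $q_k$ places the clusters at points of $\Gamma$.

The quotient has degree sum $6k-12$, and its outer vertices have degree at least three. So some inner vertex $v$ has degree at most five. Every triangulation of a polygon with at most five vertices is a fan. Hence some edge $vw$ is contractible in $q_k$, as Cairns observed.

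Let $a,b$ be the common neighbours of $v$ and $w$. Apply Lemma 10 to the face $vwa$ and then to the face $vwb$, both times with $v_1=v$. The second application moves no vertex in or adjacent to cluster $a$. So afterwards no block faces only $v$ and $w$. Lemma 9 now gives
$$(\varphi_k,q_k)\sim(\varphi_{k-1},q_{k-1}),$$
where $\varphi_{k-1}$ is reduced and $q_{k-1}$ again uses only points of $\Gamma$.

**The exponents do not grow with the number of contractions.** Every $q_k$ has coordinates in $\{0,\dots,N\}$ and face areas at least $1/2$. For $k<n$, choose a hybrid $\Gamma_k$ over $(\varphi_k,q_k)$ directly by Lemma 7(a), and put $\Gamma_n=\Gamma$. The exponents of these hybrids are absolute constants. Three applications of Lemmas 9 and 10, together with Lemma 7(b), join $\Gamma_k$ to $\Gamma_{k-1}$ with absolute exponents.

Concatenating these paths joins $\Gamma$ to $\Gamma_3$, and Lemma 8 joins $\Gamma_3$ to a Schnyder drawing. Do the same for $\Gamma'$ and apply Lemma 3. Thus $\Gamma$ and $\Gamma'$ are joined. If their outer triangles agree, an affine normalization at each time keeps that triangle fixed.

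### Connected graphs whose outer boundary is a triangle

We use the overlay construction of Aronov, Seidel and Souvaine [4]. Complete each drawing to a triangulation by adding straight edges. An inner face with a boundary walk of length $k$ then gives two triangulations of an abstract $k$-gon.

Draw both triangulations in the convex polygon with corners $(j,j^2)$, $1\le j\le k$. Triangulate each cell of their overlay by joining its corners to the centroid of three of them. Transfer the result to each drawing by the map that is affine on each triangle of that drawing.

This extends $\Gamma$ and $\Gamma'$ to drawings of a single triangulation with $O(n^2)$ vertices. No original edge is subdivided. All coordinates are rationals with numerators and denominators bounded by $R^{O(1)}$, so all face areas are at least $R^{-O(1)}$. Scale by a large factor, round to integers, and apply the previous case.

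### Arbitrary graphs

Enclose both drawings in a large triangle, and call the resulting plane graph $H$. A *connection* of $H$ is a connected plane graph obtained by adding edges that join the components in a tree. We subdivide each added edge once, to avoid parallel edges below.

Each input drawing extends to a connection: triangulate it and select suitable edges. By the previous case, two polynomial-grid drawings of $H$ that extend on such grids to the same connection are joined.

Call two connections *adjacent* if they differ in one added edge and have a common plane supergraph containing both edges. This supergraph has a drawing on an $O(n)\times O(n)$ grid [17], and the induced drawing of $H$ extends to both connections. So it suffices to link any two connections by $O(n)$ adjacencies.

Consider an inner face of $H$ with outer component $C_0$ and holes $C_1,\dots,C_k$. The added edges in this face form a tree on $C_0,\dots,C_k$, and they cut the face into an open disc. Hence a hole that is a leaf of the tree can be reattached, from any of its corners in the face, to any corner of the rest. This gives an adjacent connection.

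Reattach leaves to $C_0$ until the tree is a star. Then reattach $C_1,\dots,C_k$ in turn, from fixed corners, to one fixed corner of $C_0$, in a fixed order. Doing this in every face reaches a connection that depends only on $H$, in $O(n)$ moves.

### Discretization and running time

In every case we now have an $R^{O(1)}$-Lipschitz morph with polynomially bounded coordinates. Disjoint objects stay at distance at least some $\gamma=R^{-O(1)}$.

Let $D=\lceil100/\gamma\rceil$. Sample the morph at $R^{O(1)}$ times, so that no vertex moves more than $1/D$ between consecutive samples. Round the samples to $\frac1D\mathbb Z^2$. This leaves $\Gamma$, $\Gamma'$ and a fixed outer triangle unchanged.

Pass from each rounded sample to the next by unit grid moves, one vertex at a time. Every vertex stays within $10/D$ of its position in the current sample. So disjoint objects stay at distance at least $\gamma/2$, and the drawing stays planar. This proves both numbered claims.

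The proof is constructive. It uses polynomially many computations of labelings and flip sequences, solutions of the rational linear system in (F), and evaluations of explicit formulas. A path is stored as polynomially many samples, and a standard drawing is stored with a path that certifies it. Since all required inequalities have margins, $O(\log R)$ bits per stored coordinate suffice. The running time is therefore $R^{O(1)}$. ∎

**Proof of Corollary 2.** Scale each drawing to diameter $10/r$ and translate it into $[0,10/r]^2$. Disjoint objects are then at distance at least $10$. Moving each vertex linearly to a nearest integer point changes the resolution by at most a constant factor. Apply Theorem 1 with $N=\lceil10/r\rceil$. ∎
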